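\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\mcg}{MCG}
\newcommand{\C}{{\mathbb C}}

\title{Triviality of representations of $\mcg(S_g)$\\
in dimension less than $2g$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Franks--Handel and Korkmaz on
linear representations of dimension $n<2g$ of the mapping class group of
a genus $g$ surface of finite type: the image is abelian, it is finite
cyclic when $g=2$, and it is trivial when $g\ge 3$. The proof is a single
induction on $n$ using the braid relations and the Cayley--Hamilton
theorem. It needs no Jordan forms and no induction on the genus, and it
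is valid over every field.
\end{abstract}

\section{Introduction and Statement of Results}

Let $S$ be a connected oriented surface of genus $g$ and of finite type,
so that finitely many punctures and boundary components are allowed. Its
mapping class group $\mcg(S)$ consists of the orientation preserving
homeomorphisms which fix every puncture and every boundary point, taken up
to isotopy relative to the boundary. Our general reference is Farb and
Margalit \cite{FM}.

Filling in the punctures and boundary components and acting on first
homology gives a representation of $\mcg(S)$ of dimension $2g$ with
non-abelian image. The purpose of this article is to give a short proof
that no smaller dimension is possible.

\begin{thm}[Franks \& Handel \cite{FH}, Korkmaz \cite{Kor}]\label{thm:main}
Let $S$ be a surface of finite type and genus $g\ge1$, and let
$\phi:\mcg(S)\to GL(n,\C)$ be a homomorphism with $1\le n<2g$. Then $\phi$
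has abelian image. This image is cyclic of order dividing $10$ when $g=2$,
and is trivial when $g\ge3$.
\end{thm}

The proofs in \cite{FH} and \cite{Kor} use induction on the genus and divide
into many cases according to the eigenvalues and Jordan form of the image
of a Dehn twist. Kielak and Pierro \cite{KP} adapted that method to
projective representations over any field. Recently Morris \cite{Mor}
removed some of the cases by means of Hodge theory.

We deduce Theorem~(\ref{thm:main}) from a statement about matrices. Call a
sequence $x_1,\dots,x_r$ of elements of a group a {\em braid chain of
length $r$} if
\[
x_ix_{i+1}x_i=x_{i+1}x_ix_{i+1}\quad(1\le i<r),
\qquad x_ix_j=x_jx_i\quad(|i-j|\ge2),
\]
and call it {\em constant} if $x_1=\dots=x_r$. Thus a braid chain is the
image of the standard generators under a homomorphism from the braid
group $B_{r+1}$.

\begin{thm}\label{thm:chain}
If $n\ge1$, then every braid chain of length $r\ge n+2$ in $GL(n,\C)$ is
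constant.
\end{thm}

This statement is also known. Formanek's classification of low-dimensional
representations of braid groups \cite{For} shows that an irreducible
representation of $B_{r+1}$ of dimension at most $r-2$ is one-dimensional.
Theorem~(\ref{thm:chain}) then follows from the result of Gorin and Lin
\cite{GL} that the commutator subgroup of $B_{r+1}$ is perfect for $r\ge4$.
We use neither result, and prove the theorem from the definition in less
than a page.

Several ideas in the proof are borrowed. It was Formanek who looked for a
common eigenvector in a subspace determined by the last generator and then
translated it by powers of $x_1\cdots x_r$; see the account by Sysoeva in
Section~2 of \cite{Sys}. Our final step combines the commuting block
triangular matrices of \cite{FH} and \cite{Kor} with a standard trick for
proving the Gorin--Lin result. The contribution here is to arrange these
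ideas into one self-contained induction, which bypasses both Formanek's
classification of the representations with $x_i-I$ of rank one and the
case analysis for mapping class groups.

\begin{remark}
The only property of $\C$ we use is that it is algebraically closed. By
extending scalars, both theorems hold with any field in place of $\C$.
\end{remark}

\section{Criteria for Cyclic Image}

This section contains two well known criteria, one for braid chains and one
for mapping class groups. Neither involves linear algebra.

\begin{lemma}\label{lem:shift}
Let $x_1,\dots,x_r$ be a braid chain with $r\ge2$, and let
$\theta=x_1x_2\cdots x_r$.
\begin{enumerate}
\item For $0\le i<r$ we have $x_{i+1}=\theta^{i}x_1\theta^{-i}$.
\item If $x_1$ commutes with $x_2$, then the chain is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le i<r$ the relations give
\begin{align*}
\theta x_i&=x_1\cdots x_{i-1}\,(x_ix_{i+1}x_i)\,x_{i+2}\cdots x_r\\
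&=x_1\cdots x_{i-1}\,(x_{i+1}x_ix_{i+1})\,x_{i+2}\cdots x_r=x_{i+1}\theta,
\end{align*}
and (1) follows. If $x_1$ and $x_2$ commute, cancellation in
$x_1x_2x_1=x_2x_1x_2$ gives $x_1=x_2$. Then $\theta$ commutes with $x_1$,
and the chain is constant by (1).
\end{proof}

By a {\em curve} we mean a simple closed curve in $S$, and we write
$T_\alpha$ for the left Dehn twist about a curve $\alpha$. Two curves
{\em meet once} if their intersection is a single transverse point. In that
case both are non-separating. We use the following textbook facts, in which
$g\ge2$.

\begin{enumerate}
\item[(A)] We have $fT_\alpha f^{-1}=T_{f(\alpha)}$ for $f\in\mcg(S)$.
Twists about disjoint curves commute, and
$T_\alpha T_\beta T_\alpha=T_\beta T_\alpha T_\beta$ if $\alpha$ and $\beta$
meet once (Sections 3.3 and 3.5 of \cite{FM}).

\item[(B)] Up to isotopy, the ordered pairs of curves which meet once form a
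single $\mcg(S)$-orbit. Any two non-separating curves are joined by a finite
sequence of curves in which consecutive terms meet once. The twists about
non-separating curves generate $\mcg(S)$ (Section 1.3.3, Lemma 4.5 and
Corollary 4.16 of \cite{FM}).

\item[(C)] Some product of twelve left twists about non-separating curves
equals a product of two such twists. If $g\ge3$, some product of four such
twists equals a product of three. These are the $3$-chain relation and the
lantern relation (Proposition 4.12 and Section 5.1 of \cite{FM}).
\end{enumerate}

The second criterion is also used in \cite{FH} and \cite{Kor}. We include
its proof.

\begin{prop}\label{prop:cyclic}
Let $g\ge2$ and let $\phi$ be a homomorphism from $\mcg(S)$ to any group.
If $\phi(T_\alpha)=\phi(T_\beta)$ for some curves $\alpha$ and $\beta$ which
meet once, then the image of $\phi$ is cyclic of order dividing $10$, and it
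is trivial when $g\ge3$.
\end{prop}

\begin{proof}
Conjugating and using (A) and (B), we see that
$\phi(T_\gamma)=\phi(T_\delta)$ whenever $\gamma$ and $\delta$ meet once.
By (B) again, all twists about non-separating curves have the same image
$t$, and $t$ generates the image of $\phi$. By (C) we have $t^{12}=t^2$, and
also $t^4=t^3$ if $g\ge3$.
\end{proof}

\section{Linear Representations of $B_{r+1}$ and $\mcg(S)$}

We now prove the two theorems, beginning with the one about matrices.

\bigskip
\noindent{\bf Theorem~\ref{thm:chain}.}
{\em If $n\ge1$, then every braid chain of length $r\ge n+2$ in $GL(n,\C)$
is constant.}

\begin{proof}
Let $x_1,\dots,x_r$ be the chain. We use induction on $n$, treating all
$r\ge n+2$ at once. The case $n=1$ follows from Lemma~(\ref{lem:shift})(2),
so let $n\ge2$. Then $r\ge4$. Choose an eigenvalue $\lambda$ of $x_r$. The
$x_i$ are conjugate by Lemma~(\ref{lem:shift})(1), so the chain is constant
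if $x_r=\lambda I$. We therefore assume that $x_r\ne\lambda I$.

\medskip
\noindent{\bf Step 1: ($x_1,\dots,x_n$ have a common eigenvector.)}\ \
The kernel and the image of $x_r-\lambda I$ are both non-zero, and their
dimensions add up to $n$. Let $W$ be one of them whose dimension $d$ is at
most $n/2$. Since $n\le r-2$, the matrices $x_1,\dots,x_n$ commute with
$x_r$ and hence preserve $W$. Their restrictions form a braid chain of
length $n$ in $GL(W)$. This chain is constant: if $d=1$ we apply
Lemma~(\ref{lem:shift})(2), and if $d\ge2$ then $n\ge2d\ge d+2$ and we apply
the inductive hypothesis. Taking an eigenvector of the common restriction,
we obtain $v\ne0$ and $\mu\in\C$ such that
\begin{equation}\label{eq:eigen}
x_1v=\dots=x_nv=\mu v.
\end{equation}

\medskip
\noindent{\bf Step 2: ($x_iv=\mu v$ for all $1\le i\le r$.)}\ \
Let $\theta=x_1\cdots x_r$ and $E=\ker(x_1-\mu I)$. By
Lemma~(\ref{lem:shift})(1), for $0\le i<r$ we have
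\[
x_{i+1}v=\mu v\quad\Longleftrightarrow\quad\theta^{-i}v\in E.
\]
So (\ref{eq:eigen}) says that $E$ contains
$v,\theta^{-1}v,\dots,\theta^{-(n-1)}v$. By the Cayley--Hamilton theorem for
the $n\times n$ matrix $\theta^{-1}$, the span of these $n$ vectors contains
$\theta^{-i}v$ for every $i\ge0$. Hence $E$ contains all of them, and
$x_1v=\dots=x_rv=\mu v$.

\medskip
\noindent{\bf Step 3: ($x_1$ commutes with $x_2$.)}\ \
By Step 2 the $x_i$ induce a braid chain of length $r$ on the
$(n-1)$-dimensional space $\C^n/\C v$, and by the inductive hypothesis that
chain is constant. Thus
\[
A=x_1x_4^{-1}\qquad\text{and}\qquad B=x_2x_4^{-1}
\]
fix $v$ and induce the identity on $\C^n/\C v$. In other words, $A-I$ and
$B-I$ annihilate $v$ and take values in $\C v$. It follows that
\[
(A-I)(B-I)=0=(B-I)(A-I),
\]
so $AB=BA$. Since $x_4$ commutes with $x_1$ and $x_2$, this equation reads
$x_1x_2x_4^{-2}=x_2x_1x_4^{-2}$. Therefore $x_1$ commutes with $x_2$, and
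the chain is constant by Lemma~(\ref{lem:shift})(2).
\end{proof}

\bigskip
\noindent{\bf Theorem~\ref{thm:main}.}
{\em Let $S$ be a surface of finite type and genus $g\ge1$, and let
$\phi:\mcg(S)\to GL(n,\C)$ be a homomorphism with $1\le n<2g$. Then $\phi$
has abelian image. This image is cyclic of order dividing $10$ when $g=2$,
and is trivial when $g\ge3$.}

\begin{proof}
If $g=1$ then $n=1$ and the target is abelian, so suppose $g\ge2$.

There are curves $\alpha_1,\dots,\alpha_{2g+1}$ in $S$ such that consecutive
ones meet once and all other pairs are disjoint. Indeed, the closed surface
of genus $g$ is a double cover of the sphere branched at $2g+2$ points. Draw
an embedded path through these points, take the preimages of the $2g+1$ arcs
between consecutive branch points, and place the punctures and boundary
components of $S$ away from these curves.

By (A) the matrices $\phi(T_{\alpha_i})$ form a braid chain in $GL(n,\C)$,
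and its length is $2g+1\ge n+2$. Theorem~(\ref{thm:chain}) gives
$\phi(T_{\alpha_1})=\phi(T_{\alpha_2})$, and the conclusion follows from
Proposition~(\ref{prop:cyclic}).
\end{proof}

\begin{remark}
The arguments of \cite{FH} and \cite{Kor} apply the inductive hypothesis for
a subsurface both to an invariant subspace and to its quotient or
complement. Each must then have dimension at most $n-2$, and this is why
eigenspaces of dimension $1$ or $n-1$, and small values of $n$, need
separate treatment there. Because of Step~2 we need only a single common
eigenvector, so it is enough to look at the smaller of a kernel and an
image.
\end{remark}

\begin{thebibliography}{9}

\bibitem{FM}
B.~Farb and D.~Margalit,
{\em A Primer on Mapping Class Groups},
Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{For}
E.~Formanek,
Braid group representations of low degree,
{\em Proc. London Math. Soc.} (3) 73 (1996), 279--322.

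\bibitem{FH}
J.~Franks and M.~Handel,
Triviality of some representations of $\mcg(S_g)$ in $GL(n,\C)$,
$\mathrm{Diff}(S^2)$ and $\mathrm{Homeo}(\mathbb{T}^2)$,
{\em Proc. Amer. Math. Soc.} 141 (2013), 2951--2962; arXiv:1102.4584.

\bibitem{GL}
E.~A. Gorin and V.~Ya. Lin,
Algebraic equations with continuous coefficients and some problems of the
algebraic theory of braids,
{\em Math. USSR-Sb.} 7 (1969), 569--596.

\bibitem{KP}
D.~Kielak and E.~Pierro,
On the smallest non-trivial quotients of mapping class groups,
arXiv:1705.10223.

\bibitem{Kor}
M.~Korkmaz,
Low-dimensional linear representations of mapping class groups,
arXiv:1104.4816; expanded version in {\em J. Topol.} 16 (2023), 899--935.

\bibitem{Mor}
N.~H. Morris,
Rigidity for families of abelian varieties over $\mathcal{M}_{g,n}$,
arXiv:2611.18959.

\bibitem{Sys}
I.~Sysoeva,
Dimension $n$ representations of the braid group on $n$ strings,
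arXiv:math/0003129.

\end{thebibliography}

\end{document}
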